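# The optimal crossing-change inequalities for Hodge numbers of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik and Némethi attached Hodge-type numbers (H-numbers) to every link and found some constraints on how they vary under a crossing change. We prove a stronger family of inequalities, one for each irreducible rational polynomial and each Jordan block size. For knots we prove that the family is complete: whenever it holds, the given H-numbers are realized by knots related by the given numbers of positive and negative crossing changes, provided extra eigenvalues off the unit circle are allowed.

## 1. Introduction

Let $L$ be an oriented link with Seifert matrix $S$, and put
$$M_S(t)=(1-t)S+(1-t^{-1})S^T .$$
The Tristram–Levine signature $\sigma(\zeta)$ is the signature of $M_S(\zeta)$, with no averaging. The right-handed trefoil has $\sigma(-1)=-2$.

Over $\mathbb R$, the matrix $S$ is S-equivalent to the sum of a zero matrix, of size $\operatorname{nul}(L)$, and an invertible matrix $S'$. The H-numbers of [BN] count the Jordan blocks of the monodromy $h=(S'^T)^{-1}S'$. Off the unit circle, $q^j_\lambda$ counts the blocks of size $j$ with eigenvalue $\lambda$. On the circle each block has a sign $u=\pm1$, and the counts are $p^j_\lambda(u)$. For knots these numbers classify the real Blanchfield form [BZ]. We write $c_j(\lambda)$ for the total number of blocks of size $j$ at $\lambda$.

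### Previous results

* Borodzik and Némethi [BN, §6] bound the change, under one crossing change, in the number of blocks of size at least $N$ by $2N$. They also deduce a semicontinuity property of the spectrum from the classical signature–nullity inequality. They have no precise skein relation for H-numbers.
* Thompson's interlacing theorem [Th] improves $2N$ to $1$ for links with the same value of $\operatorname{nul}$. It ignores the signs of the blocks.
* Borodzik and Friedl [BF] compute the bound $n_{\mathbb R}$ on the unknotting number that comes from the real Blanchfield form. It depends only on signatures and nullities.
* Friedl, Kitayama and Suzuki [FKS] extend this and related bounds to Gordian distance, assuming coprime Alexander polynomials or coprime specializations of them.
* Livingston [Li] bounds the signed Gordian distance of arbitrary knots. He combines averaged signatures and signature jumps at Galois-conjugate points.

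### New results

Let $\Lambda=\mathbb Q[t^{\pm1}]$, with involution $\bar t=t^{-1}$. Throughout, $f\in\Lambda$ is irreducible and $f(\pm1)\neq0$. The points $\pm1$ are never eigenvalues for a knot. We call $f$ *symmetric* if $(\bar f)=(f)$, and then normalize it so that $\bar f=f$. Let $Z_f$ be the set of roots of $f$ on $S^1$. If $Z_f\ne\emptyset$, then $f$ is symmetric.

For $k\ge0$, any root $\lambda$ of $f$, and $\zeta\in Z_f$, define
$$\eta_k(f)=\operatorname{nul}(L)+\sum_{j>k}c_j(\lambda),$$
$$e_k(\zeta)=\sigma(\zeta)-\sum_{\substack{2\le j\le k\\ j\text{ even}}}\ \sum_{u=\pm1}u\,p^j_\zeta(u),\qquad o_k(\zeta)=-\sum_{\substack{1\le j\le k\\ j\text{ odd}}}\ \sum_{u=\pm1}u\,p^j_\zeta(u).$$
For two links $L_0,L_1$, the symbol $\delta$ denotes the value for $L_1$ minus the value for $L_0$. Let $\varepsilon_k(f)\in\{0,1\}$ be the parity of $\sum_{j\le k,\ j\text{ odd}}\delta c_j(\lambda)$.

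An *$(n_+,n_-)$-sequence* consists of isotopies, $n_+$ crossing changes from positive to negative, and $n_-$ from negative to positive. Put $n=n_++n_-$ and $\nu=n_+-n_-$.

**Theorem A.** *Suppose an $(n_+,n_-)$-sequence turns the link $L_0$ into $L_1$. Then the following hold for all $f$ and all $k\geq 0$.*

*If $Z_f\neq\emptyset$, then*
$$|\delta\eta_k(f)|+\max_{\zeta\in Z_f}|\delta e_k(\zeta)-\nu|+\max_{\zeta\in Z_f}|\delta o_k(\zeta)|\le n.\tag{I}$$
*If $f$ is symmetric and $Z_f=\emptyset$, then*
$$|\delta\eta_k(f)|+\varepsilon_k(f)\le n.\tag{II}$$
*If $f$ is not symmetric, then*
$$|\delta\eta_k(f)|\le n.\tag{III}$$
*Oriented smoothings and their inverses may also be allowed in the sequence. Each adds $1$ to $n$ and $0$ to $\nu$.*

The case $k=0$ of (I) is the signature–nullity inequality. For knots and large $k$, the numbers $e_k$ and $o_k$ are the averaged signature and the half-jump, and (I) with $n=1$ is [Li, Proposition 1]. Inequality (III) is Thompson's. To my knowledge, the intermediate levels of (I) and the parity term in (II) are new. So is the converse, which is our main result.

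**Theorem B.** *Let $K_0,K_1$ be knots and let $n_+,n_-\ge0$. Let $\Sigma\subset\mathbb C^\times$ be any finite set containing the roots of $\Delta_{K_0}\Delta_{K_1}$. The following are equivalent.*

1. *The pair $K_0,K_1$ satisfies (I)–(III) for all $f$ and $k$.*
2. *There are knots $K_0',K_1'$ such that an $(n_+,n_-)$-sequence turns $K_0'$ into $K_1'$, and $K_i'$ has the same H-numbers as $K_i$ at every point of $S^1\cup\Sigma$.*

One cannot replace $S^1\cup\Sigma$ by $\mathbb C^\times$. The trefoil and the figure-eight knot satisfy (1) with $n=1$, but Kawauchi [Ka] proved that no knots with these two Alexander polynomials differ by one crossing change.

Section 6 gives the resulting optimal bound on Gordian distance and a refined semicontinuity statement. It also gives pairs of knots for which the new bound is arbitrarily large although their signature functions and Alexander modules coincide.

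## 2. Hermitian perturbations over a discrete valuation ring

Let $\mathcal O\supset\mathbb Q$ be a complete discrete valuation ring with an involution and a uniformizer $\pi=\bar\pi$. Let $E$ be its residue field and $\mathcal K$ its fraction field.

A *form* is a Hermitian matrix $A$ over $\mathcal O$. It is *nondegenerate* if $\det A\neq0$. We write $A(x)=x^*Ax$, and $\operatorname{ord}A$ for the least order of an entry. A form $G$ *represents* $B$ if $B=X^*GX$ for some matrix $X$ over $\mathcal O$. We use four standard facts.

**(L1)** If $A\ne0$, some $x$ has $\operatorname{ord}A(x)=\operatorname{ord}A$, and every such $x$ spans an orthogonal summand. Hence $A\cong 0\oplus\bigoplus_j\pi^jU_j$ with each $U_j$ diagonal and unimodular. This does not need completeness.

**(L2)** The reduction $A^{(j)}$ of $U_j$ is called the $j$-th *residue form*. It is the nondegenerate quotient of the reduction of $\pi^{-j}A$ on the lattice $\{x:Ax\equiv0\bmod\pi^j\}$. So its isometry class depends only on the congruence class of $A$ modulo $\pi^{j+1}$.

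**(L3)** Symmetric elements of $1+\pi\mathcal O$ are squares of symmetric units. So if $\beta=\bar\beta\ne0$ and $A(x)\equiv\beta\bmod\pi\beta$, a unit multiple of $x$ has value $\beta$. By induction and Witt cancellation over $E$, nondegenerate forms with isometric residue forms are congruent.

Put
$$A_{\le k}=\bigoplus_{j\le k}\pi^jU_j,\qquad A^{\rm ev}_k=\bigoplus_{j\le k,\ j\text{ even}}A^{(j)},\qquad A^{\rm odd}_k=\bigoplus_{j\le k,\ j\text{ odd}}A^{(j)}.$$
Let $r_k(A)$ be the rank of $A_{\le k}$ and $i_k(A)$ its Witt index over $\mathcal K$. Its anisotropic part has dimension $\operatorname{an}_k(A)=r_k(A)-2i_k(A)$.

**(L4)** (Springer's theorem.) The number $i_k(A)$ is the sum of the Witt indices of $A_k^{\rm ev}$ and $A_k^{\rm odd}$. Indeed, hyperbolic planes lift by (L3). If $U$ and $U'$ have anisotropic reductions, then $U\oplus\pi U'$ is anisotropic, because the values of the two summands on nonzero vectors have orders of opposite parity.

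The next lemma is the easy half of O'Meara's representation criterion [OM], in Hermitian form.

**Lemma 1.** *If $G$ represents $B$, then $i_k(G\oplus-B)\ge r_k(B)$ for all $k$.*

*Proof.* Diagonalize both forms and restrict the representation to $B_{\le k}$. This gives $Y^*G_{\le k}Y\equiv B_{\le k}\bmod\pi^{k+1}$ for some $Y$. By (L2) and (L3), $Y^*G_{\le k}Y\cong B_{\le k}$. So $B_{\le k}$ is an orthogonal summand of $G_{\le k}$ over $\mathcal K$. ∎

We now prove a Hermitian counterpart of Thompson's theorem.

**Theorem C.** *Let $A,B,C$ be forms, with $A$ and $B$ of the same size $N$. If $B\cong A+V^*CV$ for some matrix $V$ over $\mathcal O$, then*
$$i_k(A\oplus C\oplus-B)\ \ge\ \max\big(r_k(A),r_k(B)\big)\quad\text{for all }k\ge0.\tag{$*$}$$
*If $A,B,C$ are nondegenerate, the converse holds.*

*Proof.* Such a $V$ exists exactly when
$$B=X^*AX+Y^*CY\quad\text{for some }X\in GL_N(\mathcal O)\text{ and some }Y.\tag{2.1}$$
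Both (2.1) and $(*)$ are invariant under $(A,B,C)\mapsto(B,A,-C)$. If (2.1) holds, then $A\oplus C$ represents $B$, and $B\oplus-C$ represents $A$. Lemma 1 gives $(*)$.

For the converse we use induction on $N$, the case $N=0$ being trivial. Put $a=\operatorname{ord}A$ and $b=\operatorname{ord}B$. By the symmetry we may assume $b\le a$. Condition $(*)$ is then vacuous for $k<b$.

*Step 1: we may assume $\operatorname{ord}C\ge b$.* Diagonalize $C=C_{<b}\oplus C_{\ge b}$. Multiplying basis vectors by powers of $\pi$ turns $C_{<b}$ into $\pi^bU\oplus\pi^{b-1}U'$, with $U,U'$ unimodular. Write $U'\cong H\oplus U''$, where $H$ is hyperbolic and $U''$ has anisotropic reduction. Multiply one vector of each hyperbolic pair, and every basis vector of $U''$, by $\pi$. This shows that $C$ represents
$$\tilde C=\pi^b(U\oplus H)\oplus\pi^{b+1}U''\oplus C_{\ge b}.$$
For $k>b$, the forms $C_{\le k}$ and $\tilde C_{\le k}$ are isometric over $\mathcal K$. For $k=b$ we have, over $\mathcal K$,
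$$(A\oplus C\oplus-B)_{\le b}\cong(A\oplus\tilde C\oplus-B)_{\le b}\oplus\pi^{b+1}U''.$$
The first summand on the right is $\pi^b$ times a unimodular form. By (L4), the second summand does not affect the Witt index. So $(*)$ holds for $\tilde C$, and it suffices to solve (2.1) for $\tilde C$.

*Step 2: choice of a vector.* Write $B\cong\langle\beta\rangle\oplus B'$ with $\operatorname{ord}\beta=b$. We claim that there is $v=(x,y)$ with
$$A(x)+C(y)=\beta,\qquad \operatorname{ord}A(x)=a.$$
By $(*)$ for $k=b$ and Witt cancellation, $B^{(b)}$ is a summand of $(A\oplus C)^{(b)}$. By (L3), $A(x_0)+C(y_0)=\beta$ for some $x_0,y_0$. If $\operatorname{ord}A(x_0)=b$, then $a=b$ and the claim holds.

Otherwise rescale $y_0$, using (L3), so that $C(y_0)=\beta$. Choose $x_1$ with $\operatorname{ord}A(x_1)=a$ and put $\rho=A(x_1)/\beta\in\mathcal O$. After replacing $x_1$ by $2x_1$ if necessary, $1+\rho$ is a unit. Then
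$$x=\frac{2}{1+\rho}\,x_1,\qquad y=\frac{1-\rho}{1+\rho}\,y_0$$
have the required properties.

*Step 3: induction.* By (L1), $A=\langle\alpha\rangle\oplus A'$, where the first summand is spanned by $x$. The vector $v$ lies in $\langle\alpha\rangle\oplus C$ and its value has least order there. So $\langle\alpha\rangle\oplus C=\langle\beta\rangle\oplus C'$, where $\langle\beta\rangle$ is spanned by $v$. Therefore
$$A\oplus C\oplus-B\cong(A'\oplus C'\oplus-B')\oplus\langle\beta,-\beta\rangle .$$
For $k\ge b$, passing to $(A',B',C')$ lowers the left side of $(*)$ by exactly one. It also lowers the right side by exactly one: for $k\ge a$ both ranks drop, and for $k<a$ we have $r_k(A)=0$. For $k<b$ the condition is still vacuous.

By induction there is a form-preserving map $B'\to A'\oplus C'$ whose component in $A'$ is invertible. Extend it by sending the generator of $\langle\beta\rangle$ to $v$. The component in $A$ of the resulting map $B\to A\oplus C$ is block triangular with invertible diagonal blocks. This is (2.1). ∎

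If $C$ is unimodular of size $n$, condition $(*)$ reads
$$|r_k(A)-r_k(B)|+\operatorname{an}_k(A\oplus C\oplus-B)\le n.\tag{2.2}$$

For an arbitrary square matrix over a discrete valuation ring, let $r_k$ count its Smith invariants of order at most $k$. Thompson's theorem [Th] states that *$B$ is equivalent to $A$ plus a matrix of rank at most one if and only if $|r_k(A)-r_k(B)|\le1$ for all $k$.*

## 3. Proof of Theorem A

Let $\mathcal O_f$ be the completion of $\Lambda$ at $f$. For symmetric $f$, Section 2 applies with $\pi=f$. Each $\zeta\in Z_f$ gives an embedding $E=\Lambda/(f)\to\mathbb C$ compatible with the involutions. So a form over $E$ has a signature at $\zeta$. Let $\theta_\zeta=\pm1$ be the sign of $f$ just after $\zeta$, going counterclockwise on the circle.

**Lemma 2.** *Over $\mathcal O_f$, the matrix $M_S$ has $\operatorname{nul}(L)$ zero Smith invariants, and $c_j(\lambda)$ invariants of order $j$ for each $j\ge1$. For $\zeta\in Z_f$, the signature of $M_S^{(j)}$ at $\zeta$ is $\sigma(\zeta)$ if $j=0$, and $-\theta_\zeta^j\sum_u u\,p^j_\zeta(u)$ if $j\geq1$.*

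*Proof.* Extend scalars to germs of analytic functions at $\lambda$. On the circle write $t=\zeta e^{ix}$ with $x$ real, and diagonalize by (L1). By (L2), the number of diagonal entries with a given order and a given sign for small $x>0$ is a congruence invariant. It is additive under block sums.

An enlargement of $S$ only adds a unimodular hyperbolic plane. So we may assume that $S$ is zero or is an indecomposable real piece in the classification of [BN]. The zero case is clear. For invertible $S$ we have $M_S=(1-t^{-1})S(h^{-1}-t)$, so the positive orders are the sizes of the Jordan blocks.

A piece with a block of size $j$ and sign $u$ at $\zeta$ thus has exactly one diagonal entry vanishing at $\zeta$. The sign of this entry just after $\zeta$ is $\sigma(\zeta^+)-\sigma(\zeta)$. By the signature formula of [BN, §4.4], this difference is $-u$ for both parities of $j$. Dividing the entry by $f^j$ gives the claim. ∎

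Thus $\eta_k(f)$ is the size of $S$ minus $r_k(M_S)$. The forms $(M_S)^{\rm ev}_k$ and $(M_S)^{\rm odd}_k$ have signatures $e_k(\zeta)$ and $\theta_\zeta o_k(\zeta)$. The same diagonalization shows that, for any Hermitian matrix over $\Lambda$, the signatures of the residue forms determine both one-sided limits of its signature at $\zeta$.

*Proof of Theorem A.* The left sides of (I)–(III) are subadditive under concatenation of sequences. So it suffices to treat one move. Let $A$ and $B$ be the matrices $M_S$ of $L_0$ and $L_1$.

For a crossing change, suitable Seifert matrices differ by $\nu=\pm1$ in one diagonal entry. Hence $B=A+\nu V^*V$, where $V$ is $1-t$ times a coordinate row. Thompson's theorem gives (III). For symmetric $f$, Theorem C gives
$$|\delta\eta_k(f)|+\operatorname{an}_k(G)\le1,\qquad G=A\oplus\langle\nu\rangle\oplus-B.\tag{3.1}$$
By (L4), $\operatorname{an}_k(G)$ is the sum of the anisotropic dimensions of $G^{\rm ev}_k$ and $G^{\rm odd}_k$. These forms have signatures $\nu-\delta e_k(\zeta)$ and $-\theta_\zeta\,\delta o_k(\zeta)$. An anisotropic dimension is at least the absolute value of every signature, so (I) follows. The rank of $G_k^{\rm odd}$ has parity $\varepsilon_k(f)$, so (II) follows.

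For a smoothing, after exchanging the links if necessary, $A$ is obtained from $B$ by deleting the last row and column. Then $B$ represents $A$. Also $B=(A\oplus0)+V^*HV$ for some $V$, where $H$ is a hyperbolic plane. Put
$$r=r_k(B)-r_k(A)=1-\delta\eta_k(f).$$
We have $0\le r\le2$, which is (III). For symmetric $f$, Lemma 1 applied to the two representations gives $\operatorname{an}_k(A\oplus-B)\le\min(r,2-r)$. So the inequality in (3.1) holds for $G=A\oplus-B$, and we conclude as before. ∎

## 4. From Laurent matrices to knots

From now on $D=I_{n_+}\oplus-I_{n_-}$ and $z=(1-t)(1-t^{-1})$.

**Proposition 3.** *Let $A$ be an $N\times N$ Hermitian matrix and $V$ an $n\times N$ matrix, both over $\mathbb Z[t^{\pm1}]$. Suppose $Q=A(1)$ is unimodular and $V(1)=0$. Put $B=A+V^*DV$. Then there are knots $K_0',K_1'$, related by an $(n_+,n_-)$-sequence, with Seifert matrices $S_0,S_1$ such that*
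$$M_{S_0}\cong A\oplus-Q^{-1}\oplus H,\qquad M_{S_1}\cong B\oplus-Q^{-1}\oplus H$$
*over $\Lambda[(1-t)^{-1}]$. Here $H$ is a constant hyperbolic form.*

*Proof.* We use a block tridiagonal linearization of the kind familiar for matrix polynomials (compare [AV]). Put $s=(1-t^{-1})^{-1}$ and $w=s\bar s=1/z$. Then
$$\bar s=1-s,\qquad t=-s/\bar s,\qquad M_S=z\,(sS+\bar sS^T)\cong sS+\bar sS^T .$$
The Hermitian matrices over $\mathbb Z[s]$ of degree at most one are exactly the matrices $sS+\bar sS^T$ with $S$ integral. The coefficient of $s$ in such a matrix is $S-S^T$.

Multiply $V$ by a power of $t$ to make it a polynomial; this does not change $B$. Choose $d\ge1$ so that $\deg V\le d$ and all exponents in $A$ lie in $[-d,d]$.

For $|j|\le d$, the element $w^dt^j$ is a polynomial in $s$ with leading term $(-1)^ds^{2d}$. For $0\le j\le d$, the element $\bar s^dt^j$ is a polynomial with leading term $(-1)^ds^d$. Since $A-Q$ and $V$ vanish at $t=1$, we can write
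$$w^dA=\sum_{j=0}^{d-1}w^jA_j+w^dQ,\qquad \bar s^dV=\sum_{j=0}^{d-1}s^jV_j .$$
Here the $V_j$ are integer matrices. The $A_j$ are matrices over $\mathbb Z[s]$ of degree at most one, obtained by repeated division by $w=s-s^2$. They are unique, hence Hermitian.

Write $[c]=c+\bar c$. Take vector variables $x_j,y_j$ of length $N$ for $0\le j<d$, and $x',y'$ of length $n$. Define
$$\Phi=\sum_{j=0}^{d-1}x_j^*A_jx_j+\sum_{j=0}^{d-2}[y_j^*(sx_j-x_{j+1})]+[y_{d-1}^*sx_{d-1}]-y_{d-1}^*Q^{-1}y_{d-1}+[y'^*sx'],$$
$$W=x'+\sum_jV_jx_j .$$
The matrix of $\Phi$ has degree at most one in $s$, so it equals $sS_0+\bar sS_0^T$ for an integer matrix $S_0$. The coefficient of $s$ is block diagonal. Each pair $(x_j,y_j)$, and the pair $(x',y')$, contributes a block $\begin{pmatrix}*&-I\\ I&0\end{pmatrix}$. So $S_0-S_0^T$ is unimodular. By Seifert's realization theorem [BuZ, Ch. 8], $S_0$ is the Seifert matrix of a surface bounded by a knot $K_0'$.

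Each row $v$ of the integer matrix $W$ is primitive. It is therefore given by intersection with a properly embedded arc in the surface. Inserting a full twist in the band around this arc is one crossing change of the boundary. It adds $v^Tv$ to the Seifert matrix for a change from positive to negative, and $-v^Tv$ for the opposite change. Doing this for the rows in turn gives an $(n_+,n_-)$-sequence from $K_0'$ to a knot $K_1'$ with Seifert matrix $S_1=S_0+W^TDW$. Its form $sS_1+\bar sS_1^T$ is $\Phi+W^*DW$.

Since $s$ is a unit of $\Lambda[(1-t)^{-1}]$, we may replace $x_1,\dots,x_{d-1},x',y_{d-1}$ by the coordinates
$$\xi_j=sx_j-x_{j+1}\quad(0\le j\le d-2),\qquad \xi'=sx',\qquad \tilde y=y_{d-1}-sQx_{d-1}.$$
When all the $\xi$'s vanish, $x_j=s^jx_0$ and $x'=0$. Then
$$\Phi=w^dA(x_0)-Q^{-1}(\tilde y),\qquad W=\bar s^dVx_0 .$$
The variables $y_0,\dots,y_{d-2},y'$ occur only in the hyperbolic terms $[y_j^*\xi_j]$ and $[y'^*\xi']$. Translating these variables by linear functions of the others absorbs every other term that contains a $\xi$. Hence
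$$\Phi\cong w^dA\oplus-Q^{-1}\oplus H,\qquad \Phi+W^*DW\cong w^dB\oplus-Q^{-1}\oplus H .$$
Finally, $w^d$ is the norm of the unit $s^d$, so this factor can be removed by a congruence. ∎

## 5. Proof of Theorem B

The H-numbers on $S^1$ determine the signature function [BN, §4.4]. The left sides of (II) and (III) vanish for $K_0,K_1$ unless $f$ divides $\Delta_{K_0}\Delta_{K_1}$. So (2) implies (1) by Theorem A.

Now assume (1). Points of $\Sigma$ that are not roots of the Alexander polynomial of any knot impose no condition, and we discard them. The remaining points are roots of a finite set $\mathcal F$ of irreducible $f\in\mathbb Z[t^{\pm1}]$ with $f(1)=\pm1$. We take $\mathcal F$ closed under the involution. Let $m\geq1$ exceed the size of every Jordan block of $K_0$ and $K_1$, and put
$$g=\prod_{f\in\mathcal F}(f\bar f)^m .$$
Then $g=\bar g$, $g(1)=1$, $g(-1)\ne0$, and $g\ge0$ on $S^1$.

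Let $M_0,M_1$ be matrices $M_S$ for $K_0,K_1$. Enlarge them so that they have the same even size $N$, and so that $r_0(M_i)\ge n$ at every $f\in\mathcal F$.

### Step 1. Local solutions

For each $f\in\mathcal F$ we find matrices $A_f,V_f$ over $\mathcal O_f$ with the following property. The matrices $A_f$ and $A_f+V_f^*DV_f$ have the same Smith invariants as $M_0$ and $M_1$ respectively. If $Z_f\ne\emptyset$, their residue forms also have the same signatures as those of $M_0$ and $M_1$.

*Case I: $Z_f\ne\emptyset$.* Let $E_0$ be the fixed field of $E=\Lambda/(f)$. The real places of $E_0$ that become complex in $E$ correspond to the set $Z_f^+$ of roots on the upper half circle. By Landherr's theorem [La], a nondegenerate Hermitian form over $E$ is determined by its rank, its determinant in $E_0^\times/N_{E/E_0}E^\times$, and its signatures at $Z_f^+$.

The sign map
$$E_0^\times/N_{E/E_0}E^\times\longrightarrow\{\pm1\}^{Z_f^+}$$
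is a map of $\mathbb F_2$-vector spaces. It is onto by weak approximation, and it does not kill $-1$. Choose a subgroup $\Gamma$ that contains $-1$ and maps isomorphically onto the target. Call a form *standard* if its determinant lies in $\Gamma$.

Standard forms include the hyperbolic plane and are closed under sums and negation. Every possible rank and list of signatures is realized by a diagonal form with entries in $\Gamma$. By Landherr's theorem, it is realized by only one standard form. It follows that the anisotropic dimension of a standard form is the largest absolute value of its signatures.

Choose $A_f,B_f$ whose residue forms are standard, with the ranks and signatures of those of $M_0,M_1$. By (L4) and Lemma 2, condition (2.2) for $(A_f,B_f,D)$ is exactly (I). Theorem C provides $V_f$.

*Case II: $f$ symmetric and $Z_f=\emptyset$.* Take $A_f,B_f$ diagonal, with entries $\pm f^j$ of the required orders. Put $G=A_f\oplus D\oplus-B_f$. Choose the signs in order of increasing $j$, so that for every $k$ the diagonal entries $\pm1$ of each of $G^{\rm ev}_k$ and $G_k^{\rm odd}$ sum to $0$ or $\pm1$. This is possible at $k=0$ because $r_0(M_0)\ge n$. At later levels it suffices to alternate signs.

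The anisotropic dimensions of $G^{\rm ev}_k$ and $G^{\rm odd}_k$ are then the parities of their ranks. Call the first parity $\varepsilon'$; the second is $\varepsilon_k(f)$. The number $|\delta\eta_k(f)|+\varepsilon_k(f)+\varepsilon'$ is congruent to $n$ modulo $2$, and by (II) it is at most $n+1$. So it is at most $n$. This is (2.2), and Theorem C provides $V_f$.

*Case III: $f$ not symmetric.* We treat $f$ and $\bar f$ together, over the ring $\mathcal O_f\times\mathcal O_{\bar f}$, whose factors are exchanged by the involution. A Hermitian matrix over this ring is determined by its first component, which is arbitrary. The first component of $V^*DV$ can be any matrix of rank at most $n$.

For $0\le j\le n$, let $r^{(j)}_k$ be the median of
$$r_k(M_0)-j,\qquad r_k(M_1),\qquad r_k(M_0)+j .$$
For fixed $j$, this sequence in $k$ is nonnegative, nondecreasing and eventually equal to $N$. So it describes the Smith invariants of an $N\times N$ matrix. We have $r^{(0)}_k=r_k(M_0)$ and $|r^{(j+1)}_k-r^{(j)}_k|\le1$. By (III), $r_k^{(n)}=r_k(M_1)$. Applying Thompson's theorem $n$ times gives $A_f$ and $V_f$.

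### Step 2. Interpolation

Apply (I) to cyclotomic polynomials of large prime order, at roots near $-1$. This gives $-2n_-\le\delta\sigma(-1)\le2n_+$. Hence there are rational matrices $X_-,V_-$ such that $X_-$ and $X_-+V_-^TDV_-$ are symmetric and nonsingular of size $N$, with signatures $\sigma_{K_0}(-1)$ and $\sigma_{K_1}(-1)$. For example, take $X_-$ diagonal with entries $\pm1$ and add $\pm4$ to suitable entries.

The Chinese remainder theorem gives matrices $A_1,V_1$ over $\Lambda$ that

* agree with $(A_f,V_f)$ modulo $g\mathcal O_f$ for every $f\in\mathcal F$;
* take the value $(X_-,V_-)$ at $t=-1$;
* take the value $(Q_0,0)$ at $t=1$, where $Q_0=I_{N/2}\oplus-I_{N/2}$.

Replacing $A_1$ by $(A_1+A_1^*)/2$, we may assume it is Hermitian. Put $B_1=A_1+V_1^*DV_1$. All the relevant orders are less than $m$. So $A_1$ and $B_1$ have the Smith invariants and residue signatures prescribed in Step 1.

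Let $Z\subset S^1$ consist of $\pm1$ and the zeros of $g$ on the circle. In a punctured neighbourhood of $Z$ in $S^1$, the matrices $A_1$ and $B_1$ are nonsingular with signatures $\sigma_{K_0}$ and $\sigma_{K_1}$. At zeros of $g$ this follows from the remark after Lemma 2. At $-1$ it holds by construction. At $1$ it holds because the signature function of a knot vanishes near $1$.

### Step 3. Removing unwanted zeros on the circle

Put
$$H=\begin{pmatrix}0&I_n\\ I_n&0\end{pmatrix},\qquad A_2=A_1\oplus H,\qquad V_2=(V_1,\ I_n,\ 0),\qquad B_2=A_2+V_2^*DV_2 .$$
As a form, $B_2=A_1(x)+[y'^*y]+D(V_1x+y)$. Translating $y'$ shows that $B_2\cong B_1\oplus H$ over $\Lambda$.

We first modify $(A_2,V_2)$ continuously on the circle. Between each two consecutive points of $Z$ on the upper half circle, take a closed arc whose endpoints lie in the punctured neighbourhood of Step 2. The functions $\sigma_{K_i}$ are constant on this arc. So $A_1$ has the same signature at both ends, and so does $B_1$.

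For an invertible Hermitian matrix $X$, the two Schur complements of $\begin{pmatrix}X&V^*\\ V&-D\end{pmatrix}$ give
$$(X+V^*DV)\oplus-D\ \cong\ X\oplus-(D+VX^{-1}V^*).\tag{5.1}$$
Thus $D+V_1A_1^{-1}V_1^*$ is also nonsingular at both ends of the arc, with the same signature.

Nonsingular complex Hermitian matrices of given size and signature form a path-connected set. So along the arc we can choose a path $X$ of such matrices joining the end values of $A_1$, and a path $U$ joining the end values of $D+V_1A_1^{-1}V_1^*$. On the arc define
$$\hat A=X\oplus H,\qquad \hat V=(V_1,\ I_n,\ T),\qquad T=\tfrac12\big(U-D-V_1X^{-1}V_1^*\big).$$
At the ends, $T=0$ and $(\hat A,\hat V)=(A_2,V_2)$. Along the arc, $D+\hat V\hat A^{-1}\hat V^*=U$. So $\hat B=\hat A+\hat V^*D\hat V$ is nonsingular there, by (5.1).

Define $(\hat A,\hat V)$ on the conjugate arcs by entrywise complex conjugation, and let it equal $(A_2,V_2)$ elsewhere. Then $\hat A$ and $\hat B$ are continuous, and nonsingular wherever $g\ne0$. At a zero of $g$ their inverses have poles of order less than $m$. Hence, for some constant $c$,
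$$\|\hat A^{-1}\|,\ \|\hat B^{-1}\|\le c/g\quad\text{on }S^1\setminus g^{-1}(0).$$

The functions $(\hat A-A_2)/(gz)$ and $(\hat V-V_2)/(gz)$ vanish near $Z$, so they are continuous. They have real Fourier coefficients, and the first is Hermitian. By Fejér's theorem, we can approximate them uniformly within any $\epsilon>0$ by matrices $P=P^*$ and $R$ over $\Lambda$. Put
$$A_3=A_2+gzP,\qquad V_3=V_2+gzR,\qquad B_3=A_3+V_3^*DV_3 .$$
Both $\|A_3-\hat A\|$ and $\|B_3-\hat B\|$ are $O(\epsilon)\,g$, uniformly on $S^1$. For small $\epsilon$, the matrices $A_3,B_3$ are therefore nonsingular on $S^1\setminus g^{-1}(0)$, and there
$$\|A_3^{-1}\|,\ \|B_3^{-1}\|\le 2c/g.\tag{5.2}$$

### Step 4. Integrality

Let $Q=Q_0\oplus H$. Let $\ell$ be a large multiple of all denominators in $A_3$ and $V_3$. Put
$$A=gQ+\ell^2zA_3,\qquad V=\ell(1-t)V_3,\qquad B=A+V^*DV=gQ+\ell^2zB_3 .$$
These matrices have entries in $\mathbb Z[t^{\pm1}]$, with $A(1)=Q$ and $V(1)=0$.

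Modulo $g$ we have $A\equiv\ell^2zA_2$ and $B\equiv\ell^2zB_2$. The factor $\ell^2z$ is the norm of $\ell(1-t)$, which is a unit at every $f\in\mathcal F$. So at these primes $A$ and $B$ have the same nonunit Smith invariants and the same residue signatures as $M_0$ and $M_1$.

We claim that for large $\ell$ both $A$ and $B$ are nonsingular on $S^1\setminus g^{-1}(0)$. We have
$$A_3(1)=Q,\qquad B_3(1)=Q_0\oplus\begin{pmatrix}D&I_n\\ I_n&0\end{pmatrix}.$$
Every convex combination of $Q$ with either of these matrices is nonsingular. By compactness, the same holds for $A_3(t)$ and $B_3(t)$ when $t$ lies in a neighbourhood of $1$ in $S^1$. This neighbourhood does not depend on $\ell$, and we may assume $g>0$ on it. The claim follows there. Outside it, $z$ is bounded below by a positive constant. So $\|gQ/(\ell^2z)\|<g/(2c)$ for large $\ell$ wherever $g\neq0$, and the claim follows from (5.2).

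Now apply Proposition 3 to $(A,V)$. It gives knots $K_0',K_1'$ related by an $(n_+,n_-)$-sequence. By Lemma 2, $K_i'$ and $K_i$ have the same H-numbers at every root of $g$. Neither knot has any other eigenvalue on $S^1$. This proves (2). ∎

## 6. Consequences

### The optimal bound on Gordian distance

For knots $K_0,K_1$ put
$$m_\pm=\tfrac12\max\big(|\delta\eta_k(f)|+|\delta o_k(\zeta')|\pm\delta e_k(\zeta)\big),$$
where the maximum is over all $f$, all $k$, and all $\zeta,\zeta'\in Z_f$. These numbers are integers, because $\eta_k+e_k+o_k$ has the parity of the size of $S$. They are nonnegative, as one sees at roots of unity of prime order near $1$.

Let $m_0$ be the largest left side in (II) and (III), and put
$$d_H(K_0,K_1)=\max(m_++m_-,\ m_0).$$
The inequalities (I) say exactly that $n_+\ge m_+$ and $n_-\geq m_-$. Theorems A and B therefore give the following.

**Corollary 4.** *The Gordian distance satisfies $d(K_0,K_1)\ge d_H(K_0,K_1)$. For every $\Sigma$ as in Theorem B, $d_H(K_0,K_1)$ is the minimum of $d(K_0',K_1')$ over all knots $K_i'$ having the H-numbers of $K_i$ on $S^1\cup\Sigma$.*

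If $K_1$ is the unknot, the maxima occur at $k=0$, and $d_H$ is the invariant $n_{\mathbb R}$ computed in [BF]. So the gain concerns distances between nontrivial knots.

In the examples, $f=t-1+t^{-1}$, $\zeta=e^{\pi i/3}$, and $T$ is the right-handed trefoil. We write $aK$ for the connected sum of $a$ copies of $K$.

**Example 5.** *For all $a,b\ge0$ and either chirality of $8_{20}$, we have $d(aT,\ b\,8_{20})=a+b$.*

At $\zeta$, the trefoil has one block of size $1$ and $8_{20}$ has one block of size $2$ [BN, §5]. So $|\delta\eta_1|=b$ and $|\delta o_1|=a$, and (I) gives $d\ge a+b$. Both $T$ and $8_{20}$ have unknotting number one, so equality holds.

Take $a=b$ and the chirality of $8_{20}$ with $\sigma(\zeta)=-1$. Then all inequalities with $k\ne1$, and all the inequalities $|\delta\eta_k|\le n$, hold with $(n_+,n_-)=(a,0)$. So the signature–nullity, Livingston and Thompson bounds together give only $a$, half of the true distance.

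**Example 6.** By [Ko] there is a knot $P$ of unknotting number one with $\Delta_P=f^3$. Its Alexander module is cyclic, so it has one block of size $3$ at $\zeta$. Mirror $P$ if necessary so that this block has the sign opposite to that of the block of $T$.

Let $K_0=a(T\#P)$ and let $K_1$ be its mirror image. The two knots have isomorphic integral Alexander modules. Both signature functions vanish identically, even at the roots of $f$. So the three earlier bounds are all zero. However, $|\delta o_1(\zeta)|=2a$, so $d(K_0,K_1)\ge2a$.

### Semicontinuity at the eigenvalues

Let $\mu(L)$ be the degree of the first nonzero Alexander polynomial of a link $L$. For $\zeta\in Z_f$, $k\ge0$ and $\alpha,\beta\in\{0,\pm1\}$, put
$$\mathcal N(L)=\tfrac12\big(\mu(L)-e_k(\zeta)+\alpha\,o_k(\zeta)+\beta\,\eta_k(f)\big).$$
Inequality (I) immediately gives the following.

**Corollary 7.** *If $L_1$ is obtained from $L_0$ by an $(n_+,n_-)$-sequence together with $b$ oriented smoothings or their inverses, then*
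$$2\,\delta\mathcal N\ \ge\ \delta\mu-2n_+-b .$$

Take $k=\alpha=\beta=0$ and $\zeta=e^{2\pi ix}$, and suppose the extended spectrum avoids the boundary of the strip $(x,x+1)\times i\mathbb R$. Then $\mathcal N$ counts the points of the extended spectrum in this strip, and Corollary 7 is the inequality behind the semicontinuity theorem of [BN, §6.2]. The corollary extends it to the eigenvalues themselves, other than $\pm1$, and to every block size.

## References

[AV] E. N. Antoniou, S. Vologiannidis, *A new family of companion forms of polynomial matrices*, Electron. J. Linear Algebra 11 (2004).

[BF] M. Borodzik, S. Friedl, *The unknotting number and classical invariants II*, arXiv:1207.2413.

[BN] M. Borodzik, A. Némethi, *Hodge-type structures as link invariants*, arXiv:1005.2084.

[BZ] M. Borodzik, J. Zarzycki, *Real Seifert forms, Hodge numbers and Blanchfield pairings*, arXiv:1912.07690.

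[BuZ] G. Burde, H. Zieschang, *Knots*, de Gruyter.

[FKS] S. Friedl, T. Kitayama, M. Suzuki, *Blanchfield pairings and Gordian distance*, arXiv:2208.13327.

[Ka] A. Kawauchi, *On the Alexander polynomials of knots with Gordian distance one*, Topology Appl. 159 (2012).

[Ko] H. Kondo, *Knots of unknotting number 1 and their Alexander polynomials*, Osaka J. Math. 16 (1979).

[La] W. Landherr, *Äquivalenz Hermitescher Formen über einem beliebigen algebraischen Zahlkörper*, Abh. Math. Sem. Univ. Hamburg 11 (1936).

[Li] C. Livingston, *Signature invariants related to the unknotting number*, arXiv:1710.10530.

[OM] O. T. O'Meara, *The integral representations of quadratic forms over local fields*, Amer. J. Math. 80 (1958).

[Th] R. C. Thompson, *Invariant factors under rank one perturbations*, Canad. J. Math. 32 (1980).
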